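\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\W}{\mathcal W}
\newcommand{\cP}{\mathcal P}

\title{Rewiring with replacement: a short proof of Salez's limit theorem
for random graphs with prescribed degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Salez proved that every additive, Lipschitz, concave graph parameter has an
infinite volume limit on the configuration model, and that this limit is a
Lipschitz and concave function of the degree distribution. We give a short,
self-contained proof. We split the graph into blocks by replacing each crossing
edge with a pair of free half-edges drawn \emph{with replacement} from one block,
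adding nothing if the two draws coincide. Concavity applies to this step exactly,
and the whole error is controlled by the identity $(s-1)^3+(s+1)^3=2s(s^2+3)$.
The argument also removes the logarithm from Salez's superadditivity inequality.
\end{abstract}

\section{Introduction}

\subsection*{The theorem}

Graphs are finite and undirected, and may have loops and multiple edges. A
\emph{graph parameter} is a real function $f$ on graphs that is invariant under
isomorphism. For vertices $u,v$ of $G$, possibly equal, let
$\Delta^G_{uv}=f(G+uv)-f(G)$ be the effect of adding an edge $uv$. We assume
throughout that $f$ is
\begin{itemize}
\item \emph{additive}: $f(G_1\sqcup G_2)=f(G_1)+f(G_2)$ for vertex-disjoint unions;
\item \emph{Lipschitz}: $|\Delta^G_{uv}|\le\kappa$ for all $G,u,v$;
\item \emph{concave}: $\sum_{u,v}\Delta^G_{uv}x_ux_v\le0$ whenever $\sum_u x_u=0$.
\end{itemize}
Examples are the independence number, the maximum cut size, and the log-partition
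functions of the antiferromagnetic Ising and Potts models \cite{Salez}.

Let $\N=\{0,1,2,\dots\}$. For a degree sequence $d\in\N^n$ put $|d|=\sum_v d(v)$
and $\mu_d=\frac1n\sum_v\delta_{d(v)}$. Attach $d(v)$ half-edges to each vertex
$v$. A \emph{matching} is a set of disjoint pairs of half-edges. It defines a graph
on the $n$ vertices, with one edge for each pair. Unpaired half-edges are
\emph{free}, and a matching is \emph{maximal} if at most one half-edge is free. The
\emph{configuration model} $\G_d$ is the graph of a uniform maximal matching. We
write
\[
a(d)=\E f(\G_d).
\]
Let $\cP_1(\N)$ be the set of probability measures on $\N$ with finite mean, with
the Wasserstein distance
\[
\W(\mu,\mu')=\sum_{k\ge1}\bigl|\mu[k,\infty)-\mu'[k,\infty)\bigr|.
\]
For $d_n\in\N^n$ and $\mu\in\cP_1(\N)$, write $d_n\to\mu$ if
$\mu_{d_n}(k)\to\mu(k)$ for every $k$ and $|d_n|/n$ tends to the mean of $\mu$.

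\begin{theorem}[Salez \cite{Salez}]\label{thm}
There is a function $\Psi\colon\cP_1(\N)\to\R$ such that, whenever $d_n\to\mu$,
\[
\frac{f(\G_{d_n})}{n}\longrightarrow\Psi(\mu)\qquad\text{almost surely,}
\]
under any coupling of the graphs $\G_{d_n}$. The function $\Psi$ is concave, and
$|\Psi(\mu)-\Psi(\mu')|\le2\kappa\,\W(\mu,\mu')$ for all $\mu,\mu'\in\cP_1(\N)$.
\end{theorem}

\subsection*{Previous work}

The interpolation method is due to Guerra and Toninelli \cite{GT}, and was carried
over to sparse models in \cite{FL,FLT}. Bayati, Gamarnik and Tetali \cite{BGT}
used it to obtain limits for the examples above on Erd\H os--R\'enyi and random
regular graphs. Gamarnik \cite{Gam} isolated the underlying convexity condition.

The simplest proof of Theorem~\ref{thm} that we know of is Salez's own. Its core
is the inequality
\begin{equation}\label{old}
a(d^1)+a(d^2)\le a(d)+7\kappa\sqrt{\tfrac{|d|}2\ln\bigl(1+\tfrac{|d|}2\bigr)},
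\end{equation}
where $d$ is the concatenation of $d^1$ and $d^2$. He replaces the edges between
the two blocks, one at a time, by edges inside a block chosen by a fair coin. Each
step incurs an error inversely proportional to the number of free half-edges. He
therefore first creates a reserve of free half-edges, stops a random walk before
the reserve runs low, bounds the probability of stopping by an exponential maximal
inequality, and optimizes the size of the reserve, treating small cases
separately. He then deduces convergence by passing through i.i.d.\ degrees and
using the de Bruijn--Erd\H os theorem on nearly superadditive sequences. His scheme
was adapted to replica bounds by Lelarge and Oulamara \cite{LO}. It is used, with
the error term of \eqref{old}, by Huang \cite{Huang} and recently by Aronow and
Lopatto \cite{AL}.

\subsection*{What is new}

The new ingredient is the following lemma and, above all, its proof.

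\begin{lemma}\label{main}
If $d$ is the concatenation of $d^1,\dots,d^k$, then
\[
a(d)\ \ge\ \sum_{j=1}^k\Bigl(a(d^j)-\kappa\sqrt{3|d^j|}\Bigr).
\]
\end{lemma}

We keep Salez's fair coin, but draw the two new half-edges \emph{with replacement}
and add no edge when they coincide. This simplifies the proof in three ways.
\begin{enumerate}
\item The draws are independent, so the comparison of one step with the next is
just the definition of concavity. There is no correction matrix to estimate.
\item The step is always possible, and the process creates free half-edges by
itself as it needs them. The reserve, the stopping time, the tail bound, the
optimization and the small cases are all replaced by one second-moment identity.
\item Any number of blocks can be treated at once. So we can compare a large graph
directly with many copies of a small one, with no i.i.d.\ degrees and no
de Bruijn--Erd\H os theorem.
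\end{enumerate}
For $k=2$ the error in Lemma~\ref{main} is at most $\kappa\sqrt{6|d|}$, which
removes the logarithm from \eqref{old}.

The two routine ingredients, continuity in the degrees and concentration, are the
same as in \cite{Salez}, and we include their proofs. Beyond elementary
probability we use only the Azuma--Hoeffding inequality: a martingale with $h$
increments, each at most $c$ in absolute value, satisfies
$\PP(|X_h-X_0|\ge\lambda)\le2\exp(-\lambda^2/(2hc^2))$.

\section{Proof of Lemma \ref{main}}

Let $H_j$ be the set of half-edges coming from $d^j$, and call these sets
\emph{blocks}. A pair is \emph{crossing} if it meets two blocks. We write $f(M)$
for the value of $f$ on the graph of a matching $M$.

Let $M_0$ be a uniform maximal matching of all the half-edges. If $M_t$ has no
crossing pair, put $M_{t+1}=M_t$. Otherwise do the following.
\begin{quote}
\textbf{Cut.} Delete from $M_t$ a uniformly chosen crossing pair $e$, and call the
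resulting matching $Q$. Let $H_i,H_j$ ($i<j$) be the blocks that $e$ meets, and
let $R_i,R_j$ be their sets of free half-edges in $Q$. Each contains an end of
$e$, so neither is empty.

\textbf{Rewire.} Choose $R_i$ or $R_j$ by a fair coin, and draw $x,y$ from it
independently and uniformly. If $x\ne y$, put $M_{t+1}=Q\cup\{\{x,y\}\}$. If
$x=y$, put $M_{t+1}=Q$ and call the step a \emph{miss}.
\end{quote}
Each such step removes a crossing pair, so none is left at time $T=|d|$. Let $r_j$
be the number of half-edges of $H_j$ that are free in $M_T$. In each block
independently, add a uniform maximal matching of these free half-edges. Call the
result $M^*$.

\paragraph{Symmetry.}
The law of $M_0$ and all the rules are invariant under permutations of the
half-edges that preserve each block. Hence so is the law of the whole process. An
invariant law on a single orbit is uniform, and this gives two facts.
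\begin{itemize}
\item[(a)] $M^*$ is a union of maximal matchings of $H_1,\dots,H_k$, and such
unions form a single orbit. So these $k$ matchings are independent and uniform,
and $\E f(M^*)=\sum_j a(d^j)$ by additivity.
\item[(b)] Fix $t$. Given only that a cut is made at step $t$ and the values of
$Q,i,j$, the pair $e$ is uniform on $R_i\times R_j$. Indeed, permuting $R_i$ and
permuting $R_j$ preserves this conditioning.
\end{itemize}

\paragraph{Only misses cost anything.}
Condition as in (b). For probability vectors $p,q$ on the vertices put
$\langle p,q\rangle=\sum_{u,v}\Delta_{uv}p_uq_v$, where $\Delta$ is the increment
matrix of the graph of $Q$. Let $p$ and $q$ be the laws of the vertex carrying a
uniform element of $R_i$ and of $R_j$, respectively. Concavity, applied to the
vector $p-q$, says that
\[
f(Q)+\tfrac12\langle p,p\rangle+\tfrac12\langle q,q\rangle
\ \le\ f(Q)+\langle p,q\rangle .
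\]
By (b), the right side is the conditional mean of $f(M_t)$. The left side is the
conditional mean of $f$ on the graph of $Q$ with an edge added between the
vertices of $x$ and $y$. That graph is the graph of $M_{t+1}$, except that it has
one extra loop if the step is a miss. Hence
\[
\E f(M_{t+1})\le\E f(M_t)+\kappa\,\PP(\text{step $t$ is a miss}).
\]
A miss raises the total number of free half-edges by two, and other steps leave it
unchanged. So there are at most $\frac12\sum_j r_j$ misses. Passing from $M_T$ to
$M^*$ adds at most $\frac12\sum_jr_j$ edges. Summing over $0\le t<T$ and using
(a), we get
\begin{equation}\label{cost}
\sum_j a(d^j)=\E f(M^*)\le a(d)+\kappa\sum_j\E r_j .
\end{equation}

\paragraph{Few half-edges become free.}
Fix a block $H_j$, and let $s_t$ be one plus the number of its half-edges that are
free in $M_t$. This number changes only when the deleted pair $e$ meets $H_j$.
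Condition on the past and on such an $e$, and write $s=s_t$. Then $|R_j|=s$, so a
pair is added inside $H_j$ with probability $\frac12(1-\frac1s)$. In that case
$s_{t+1}=s-1$, and otherwise $s_{t+1}=s+1$. The conditional mean of $s_{t+1}^2$ is
therefore
\begin{equation}\label{bessel}
\frac{s-1}{2s}\,(s-1)^2+\frac{s+1}{2s}\,(s+1)^2=s^2+3 .
\end{equation}
The number of such steps is the number $c$ of crossing pairs of $M_0$ that meet
$H_j$. Either $s_0=1$ and $c\le|H_j|$, or $s_0=2$ and $c\le|H_j|-1$. Thus
\[
(1+\E r_j)^2\le\E s_T^2=\E\bigl[s_0^2+3c\bigr]\le1+3|H_j| .
\]
So $\E r_j\le\sqrt{3|H_j|}=\sqrt{3|d^j|}$, and \eqref{cost} proves the lemma. \qed

\section{Proof of Theorem \ref{thm}}

We first reprove \cite[Proposition 2]{Salez}.

\begin{lemma}\label{cont}
If $d,d'\in\N^n$, then $|a(d)-a(d')|\le2\kappa n\,\W(\mu_d,\mu_{d'})$.
\end{lemma}

\begin{proof}
Suppose first that $d$ arises from $d'$ by adding one half-edge $z$. Take a
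uniform maximal matching for $d$. Delete the pair containing $z$, if there is one,
and discard $z$. If two free half-edges remain, pair them. The result is a maximal
matching for $d'$, and it is uniform by symmetry. At most one edge was deleted and
at most one added, so $|a(d)-a(d')|\le2\kappa$.

For general $d,d'$ it follows that $|a(d)-a(d')|\le2\kappa\sum_v|d(v)-d'(v)|$. By
isomorphism invariance we may assume that both sequences are nondecreasing. For
each $k$, one of the sets $\{v:d(v)\ge k\}$ and $\{v:d'(v)\ge k\}$ then contains
the other, so
\[
\sum_v|d(v)-d'(v)|
=\sum_{k\ge1}\sum_v\bigl|\mathbf 1_{d(v)\ge k}-\mathbf 1_{d'(v)\ge k}\bigr|
=n\,\W(\mu_d,\mu_{d'}).\qedhere
\]
\end{proof}

Every $\mu\in\cP_1(\N)$ admits a sequence $d_n\to\mu$: take $\lfloor n\mu(k)\rfloor$
entries equal to $k$ for each $k\ge1$, and fill up with zeros. Any sequence
$d_n\to\mu$ satisfies $\W(\mu_{d_n},\mu)\to0$ by Scheff\'e's lemma, because the
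tails converge pointwise and their sums, which are the means, converge too. Also
$a(d_n)/n$ is bounded, because $|a(d_n)|\le n|f(K_1)|+\kappa|d_n|/2$, where $K_1$
is an isolated vertex.

\paragraph{The limit of the means.}
Let $d_n\to\mu$, and fix any $b\in\N^m$. Let $b_n\in\N^n$ consist of
$\lfloor n/m\rfloor$ copies of $b$ followed by fewer than $m$ zeros, so that
$b_n\to\mu_b$. Lemma~\ref{main} gives
\[
a(b_n)\ge\lfloor n/m\rfloor\bigl(a(b)-\kappa\sqrt{3|b|}\bigr)-m|f(K_1)| .
\]
Comparing $d_n$ with $b_n$ by Lemma~\ref{cont}, we obtain
\begin{equation}\label{finite}
\liminf_{n\to\infty}\frac{a(d_n)}n
\ \ge\ \frac{a(b)-\kappa\sqrt{3|b|}}m-2\kappa\,\W(\mu,\mu_b).
\end{equation}
Now let $b$ run through any sequence $d'_m\to\mu'$. Since $|d'_m|=O(m)$,
\[
\liminf_{n\to\infty}\frac{a(d_n)}n
\ \ge\ \limsup_{m\to\infty}\frac{a(d'_m)}m-2\kappa\,\W(\mu,\mu').
\]
Taking the two sequences equal shows that $a(d_n)/n$ converges. Taking $\mu'=\mu$
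shows that the limit depends only on $\mu$; call it $\Psi(\mu)$. For general
$\mu,\mu'$ the same inequality, used in both directions, gives
$|\Psi(\mu)-\Psi(\mu')|\le2\kappa\,\W(\mu,\mu')$.

\paragraph{Concavity.}
Let $0<\theta<1$, $d_n\to\mu$ and $d'_n\to\mu'$. The concatenation of
$d_{\lfloor\theta n\rfloor}$ and $d'_{n-\lfloor\theta n\rfloor}$ tends to
$\theta\mu+(1-\theta)\mu'$. Apply Lemma~\ref{main} to it, divide by $n$, and let
$n\to\infty$. This gives
\[
\Psi\bigl(\theta\mu+(1-\theta)\mu'\bigr)\ge\theta\Psi(\mu)+(1-\theta)\Psi(\mu').
\]

\paragraph{Almost sure convergence.}
This is the standard switching argument; compare \cite[Theorem 2.19]{Wormald}. If
$\kappa|d|=0$, then $f(\G_d)$ is constant. Otherwise, generate $\G_d$ by listing
the half-edges in uniformly random order and pairing the first with the second,
the third with the fourth, and so on. Exchanging two entries of the list deletes
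at most two edges and adds at most two, so it changes $f$ by at most $4\kappa$.

Reveal the list one entry at a time. If $x$ and $y$ are two candidates for the
next entry, exchanging $x$ and $y$ is a bijection between the corresponding
completions of the list. So the Doob martingale of $f(\G_d)$ has increments at
most $4\kappa$ in absolute value, and Azuma--Hoeffding gives
\[
\PP\bigl(|f(\G_d)-a(d)|\ge\varepsilon n\bigr)
\le2\exp\Bigl(-\frac{\varepsilon^2n^2}{32\kappa^2|d|}\Bigr).
\]
For $d=d_n$ we have $|d_n|=O(n)$, so these probabilities are summable for every
$\varepsilon>0$. By the Borel--Cantelli lemma, $f(\G_{d_n})/n\to\Psi(\mu)$ almost
surely under any coupling. \qed

\section{Remarks}

These remarks are not used in the proof.

\begin{enumerate}
\item Taking $\mu=\mu_b$ in \eqref{finite} gives a finite-size bound for every
degree sequence $b\in\N^m$:
\[
\E f(\G_b)\le m\,\Psi(\mu_b)+\kappa\sqrt{3|b|}.
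\]

\item Section 2 uses additivity and isomorphism invariance only to evaluate
$\E f(M^*)$ in (a). So
\[
\E f(M^*)\le\E f(M_0)+\kappa\sum_j\sqrt{3|H_j|}
\]
holds for every Lipschitz, concave function of graphs on a fixed labelled vertex
set. This covers the constrained maximum cuts of \cite[Lemma 3.1]{AL}.

\item The chain in \eqref{bessel}, which moves from $s$ to $s\pm1$ with
probability $(s\pm1)/(2s)$, is the discrete three-dimensional Bessel process of
Pitman \cite{Pitman}, that is, simple random walk conditioned to stay positive.
This explains why no stopping rule is needed. Salez's walk has to be kept away
from the boundary, whereas sampling with replacement produces a walk that avoids
it.
\end{enumerate}

\end{document}
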